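\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Lower Bound for Ball-Inheritance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known word-RAM data structures for orthogonal range reporting in the plane are built on a subproblem called \emph{ball-inheritance}. Gr{\o}nlund and Larsen showed that solving this subproblem in $S$ words of space requires query time
$\Omega(\lg\lg n/(\lg(S/n)+\lg\lg\lg n))$.
Their proof eliminates the probes of a query one at a time, with an encoding argument inside every round.

We give a short, self-contained proof that samples the memory once and encodes the input once. Its only tool is Harris's correlation inequality. The proof also removes the $\lg\lg\lg n$ term: the query time must be $\Omega(\lg\lg n/\lg(2+S/n))$, which is $\Omega(\lg\lg n)$ for linear space.
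\end{abstract}

\section{Introduction}
Orthogonal range reporting asks for a data structure that stores $n$ points of an integer grid and lists the $k$ points lying in a given axis-aligned rectangle. Its complexity in the word-RAM is open. For coordinates polynomial in $n$, Chan, Larsen and P\u{a}tra\c{s}cu~\cite{CLP} achieve the following, where $\eps>0$ is any constant:
\begin{enumerate}
\item $O(n\lg^\eps n)$ words and query time $O(\lg\lg n+k)$.
\item $O(n\lg\lg n)$ words and query time $O((1+k)\lg\lg n)$.
\item $O(n)$ words and query time $O((1+k)\lg^\eps n)$.
\end{enumerate}
The three results come from a single reduction, and Gr{\o}nlund and Larsen~\cite{GL} proved a lower bound that limits what this reduction can achieve. The purpose of this paper is to give a simple proof of their bound. We begin by recalling the problem it concerns.

\subsection{Range Reporting in the word-RAM}
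A word-RAM has a random access memory of $\Theta(\lg n)$-bit words and performs the usual operations on words in constant time. To save space, a range tree in this model represents the points below a node only by their ranks in $y$-order. A query then produces ranks, and each rank has to be converted back to a point. Chan et al.\ isolated this conversion as a problem of its own.

\begin{definition}[Ball-inheritance~\cite{CLP}]
The input is a list of $n$ balls and a bijection from the balls to the leaves of a complete binary tree with $n$ leaves. The list of a node $v$ is the sublist of those balls whose leaves lie below $v$. A query $(v,i)$ asks for the leaf of the $i$'th ball in the list of $v$.
\end{definition}

A solution with $S$ words and query time $t$ yields range reporting with $S+O(n)$ words and query time $O(\lg\lg n+t(1+k))$. The tradeoffs above are obtained from the following solutions.

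\begin{theorem}[Chan et al.~\cite{CLP}]
\label{thm:upper}
Let $2\le B\le\lg^\eps n$. Ball-inheritance can be solved in $O(nB\lg\lg n)$ words with query time $O(\lg_B\lg n)$, and in $O(n\lg_B\lg n)$ words with query time $O(B\lg\lg n)$.
\end{theorem}

The lower bound of Gr{\o}nlund and Larsen matches the first of these once $S\ge n(\lg\lg n)^{1+\eps}$. As in their work, data structures are deterministic and query times are worst case.

\begin{theorem}[Gr{\o}nlund and Larsen~\cite{GL}]
\label{thm:gl}
A word-RAM data structure for ball-inheritance with $S$ words of space has query time
\[
t=\Omega\left(\frac{\lg\lg n}{\lg(S/n)+\lg\lg\lg n}\right).
\]
\end{theorem}

Kempa and Kociumaka~\cite{KK} recently transferred Theorem~\ref{thm:gl} to suffix arrays, showing that $O(n)$ bits do not allow constant time access to the suffix array of a binary text. They use the theorem as a black box, and we know of no proof of it other than the original one.

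\subsection{Our Results}
We prove the following strengthening of Theorem~\ref{thm:gl}.

\begin{theorem}
\label{thm:main}
For all sufficiently large $n$, a cell probe data structure for ball-inheritance with $S$ cells of $w\ge\lg n$ bits and query time $t$ satisfies
\[
\left(2^{20}\cdot\frac{Sw}{n\lg n}\right)^{t}\ \ge\ \frac{\lg n}{\lg w}.
\]
In particular, a word-RAM data structure with $S$ words of space has query time
\[
t=\Omega\left(\frac{\lg\lg n}{\lg(2+S/n)}\right).
\]
\end{theorem}

The second statement follows from the first by padding the words to at least $\lg n$ bits, if necessary, and taking logarithms. It implies Theorem~\ref{thm:gl}, because $S=\Omega(n)$ words are needed just to store the input.

The new bound is asymptotically larger than the old one when $S/n=(\lg\lg n)^{o(1)}$. For linear space it gives $\Omega(\lg\lg n)$ in place of $\Omega(\lg\lg n/\lg\lg\lg n)$. The gap to the second tradeoff of Theorem~\ref{thm:upper} remains open.

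\paragraph{Technical Contributions.}
Our proof keeps several ideas from~\cite{GL}. We group the levels of the tree into blocks, and we publish a random sample of the cells together with all cells that are probed by more than $w^3$ queries. Most importantly, we use their observation that two distant queries for the same ball that meet in an unpopular cell give a \emph{shortcut} for encoding the input. Cell sampling goes back to Siegel~\cite{Siegel}, Panigrahy, Talwar and Wieder~\cite{PTW} and Larsen~\cite{Larsen}, and published bits to P\u{a}tra\c{s}cu and Thorup~\cite{PT}.

What is new is the way shortcuts are found. The proof in~\cite{GL} runs for $t$ rounds. Each round modifies the data structure, discards inputs and queries, and moves to a coarser grouping of the levels. It must show that the surviving queries are scattered, which takes a separate encoding argument and a construction of non-overlapping shortcuts.

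We replace all of this by one lemma about arbitrary sequences of symbols (Lemma~\ref{lem:bridge}). It shows that a single sample already puts a constant fraction of each ball's path under shortcuts, in expectation. Our decoder works block by block, so the shortcuts are free to overlap.

\section{Lower Bound Proof}
We work in the cell probe model~\cite{Yao}. An input is stored in $S$ cells of $w$ bits. A query reads at most $t$ cells, choosing each address as a function of the query and the contents read so far, and then returns its answer. We may assume that no query reads a cell twice. A word-RAM data structure with query time $t$ makes $O(t)$ probes, so it is covered by the model.

Write $L=\lg n$. We name a node at depth $d$ by the $d$-bit string describing the path to it from the root, and we number the balls $1,\dots,n$ in the order of the input list. Each of the $n!$ inputs thus assigns an $L$-bit string, its leaf, to every ball. We use only the $nL$ queries at depths $0,\dots,L-1$. On any input, each ball has exactly one query at each of these depths that returns its leaf.

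\subsection{Main Ideas}
Writing down the leaves of all balls takes $nL$ bits, which is nearly optimal. We show that a fast and small data structure would save a constant fraction of these bits.

Publish each memory cell with a small probability $p$. A decoder can then run any query until it asks for a cell that is missing. Suppose a shallow query and a deep query for the same ball both get as far as asking for the cell $z$, and suppose that only $w^{O(1)}$ queries probe $z$. Given the shallow query, $O(\lg w)$ bits suffice to point to $z$ and then to the deep query. The node of the deep query reveals the ball's path between the two depths, however long that path is.

Such meetings cannot be avoided. Think of the answer as one last cell, common to all queries for the ball. Queries that do not meet depend on disjoint parts of the sample, and each runs to completion with probability at least $p^t$. Among many more than $p^{-t}$ of them, two would finish, and so they would meet at the answer after all. Lemma~\ref{lem:bridge} makes this precise, and shows that nearly every depth has a good chance of lying between two queries that meet.

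\subsection{Deriving the Lower Bound}
Consider sequences $T_1,\dots,T_m$ of symbols, where some symbols are \emph{sampled}. A sequence \emph{shows} a symbol $z$ if it contains $z$ and all the symbols preceding $z$ in it are sampled. The symbol $z$ itself need not be sampled. An index $j$ is \emph{bridged} if there are $a\le j<b$ such that $T_a$ and $T_b$ show a common symbol.

\begin{lemma}
\label{lem:bridge}
Let each of $T_1,\dots,T_m$ consist of at most $t+1$ symbols, without repetitions, and let all of them end with the same symbol. Sample every other symbol independently with probability $p\in(0,1]$. Then all but at most $16(8/p)^t$ of the indices $1,\dots,m$ are bridged with probability at least $1/4$.
\end{lemma}

The lemma is proved in Section~\ref{sec:bridge}. We first use it to prove Theorem~\ref{thm:main}.

Let $s=Sw/(nL)$. The memory determines the input, so $2^{Sw}\ge n!\ge n^{n/2}$ and $s\ge1/2$. Clearly $t\ge1$. Suppose for contradiction that
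\begin{equation}
\label{eq:assume}
(2^{20}s)^t<L/\lg w .
\end{equation}
Then $t<\lg L$ and $S\le sn<nL/\lg w$. Set
\[
p=\frac1{64s},\qquad \ell=10\lceil\lg w\rceil,\qquad m=\lfloor L/\ell\rfloor .
\]
By~\eqref{eq:assume} we have $L/\ell\ge(2^{20}s)^t/20\ge64(8/p)^t$, and hence
\begin{equation}
\label{eq:m}
m\ \ge\ \frac{L}{2\ell}\ \ge\ 32\,(8/p)^t .
\end{equation}

Fix an input. A cell is \emph{popular} if more than $w^3$ queries probe it. There are at most $nLt/w^3$ popular cells, and since $L,t\le w$, they hold at most $n$ bits in total. The \emph{trace} $T(q)$ of a query $q$ lists the addresses of the unpopular cells that $q$ probes, in order, followed by the answer to $q$. Addresses and leaves count as different symbols. Every symbol occurs in the traces of at most $w^3$ queries: for an address this holds by definition, and a leaf is the answer to only $L$ queries.

For a ball $x$ and $j\in\{1,\dots,m\}$, let $q_j(x)$ be the query for $x$ at depth $(j-1)\ell$, and let \emph{block $j$} of $x$ be bits $(j-1)\ell+1,\dots,j\ell$ of its leaf. Sample every cell independently with probability $p$. Call the pair $(x,j)$ \emph{bridged} if $j$ is bridged for the sequences $T(q_1(x)),\dots,T(q_m(x))$. These sequences all end with the leaf of $x$, so Lemma~\ref{lem:bridge} applies to them.

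\paragraph{Encoding.}
We describe the input as follows.
\begin{enumerate}
\item For each cell, write two bits telling whether it is popular and whether it is sampled. If it is either, \emph{publish} it by also writing its contents.
\item For $j=1,\dots,m$, and within each $j$ for $x=1,\dots,n$, write one bit telling whether $(x,j)$ is bridged.
\begin{itemize}
\item If it is not, write the $\ell$ bits of block $j$ of $x$.
\item If it is, pick $a\le j<b$ and a symbol $z$ shown by both $T(q_a(x))$ and $T(q_b(x))$. Write $a$, the position of $z$ in $T(q_a(x))$, and the lexicographic rank of $q_b(x)$ among the queries whose traces show $z$. These numbers are at most $w$, $w$ and $w^3$ respectively, so we use $5\lceil\lg w\rceil=\ell/2$ bits for them.
\end{itemize}
\item Write the remaining $L-m\ell$ bits of the leaf of every ball.
\end{enumerate}

\paragraph{Decoding.}
We recover the input from this string alone.
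\begin{enumerate}
\item Run every query on the published cells, until it answers or asks for an unpublished cell. Record the unpopular addresses it asks for, including the one where it stops, and its answer if it gives one. This is exactly the part of its trace that is shown.
\item Recover the blocks in the order $j=1,\dots,m$. Suppose blocks $1,\dots,j-1$ of all balls are known. Then $q_a(x)$ is known for every ball $x$ and every $a\le j$: its node is given by the first $a-1$ blocks of $x$, and its index is the number of balls $x'\le x$ that agree with $x$ on these blocks.

If $(x,j)$ is not bridged, read block $j$ of $x$ directly. Otherwise the three numbers identify, in turn, $q_a(x)$, $z$ and $q_b(x)$. The node of $q_b(x)$ consists of the first $b-1\ge j$ blocks of $x$, so it gives block $j$.
\item Read the remaining bits of the leaves.
\end{enumerate}

\paragraph{Analysis.}
Let $R$ be the number of sampled cells and $X$ the number of bridged pairs. Step 1 writes at most $2S+n+wR$ bits, and steps 2 and 3 together write $nm+nL-X\ell/2$ bits. The terms $2S+n+nm$ sum to $O(nL/\lg L)$, and $\E[wR]=pSw=nL/64$.

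By Lemma~\ref{lem:bridge} and~\eqref{eq:m}, every ball has at least $m/2$ indices that are bridged with probability at least $1/4$. Thus $\E[X]\ge nm/8$, and $\E[X\ell/2]\ge nm\ell/16\ge nL/32$. The expected length of the encoding is therefore at most
\[
nL+\frac{nL}{64}-\frac{nL}{32}+O\left(\frac{nL}{\lg L}\right)=\left(\frac{63}{64}+o(1)\right)nL .
\]
For each input, choose a sample whose encoding is no longer than this. We obtain $n!$ distinct strings of at most $(63/64+o(1))nL$ bits. Since $\lg(n!)\ge nL-2n$, this is impossible for large $n$. Hence~\eqref{eq:assume} is false, and Theorem~\ref{thm:main} follows. \qed

\subsection{Finding Bridges}
\label{sec:bridge}
It remains to prove Lemma~\ref{lem:bridge}. An event determined by finitely many independent random bits is \emph{increasing} if changing a bit from $0$ to $1$ never makes it fail, and \emph{decreasing} if its complement is increasing. Harris's inequality~\cite{Harris} states that if $E_1,\dots,E_r$ are all increasing, or all decreasing, then\footnote{It suffices to treat two events $A,B$, by induction on the number of bits. Let the last bit be $1$ with probability $\rho$, and let $\alpha_i,\beta_i$ be the probabilities of $A,B$ given that it equals $i$. Then $\Pr[A\cap B]\ge\rho\alpha_1\beta_1+(1-\rho)\alpha_0\beta_0=\Pr[A]\Pr[B]+\rho(1-\rho)(\alpha_1-\alpha_0)(\beta_1-\beta_0)$, and the last term is non-negative.}
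\[
\Pr[E_1\cap\dots\cap E_r]\ge\Pr[E_1]\cdots\Pr[E_r].
\]

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Let $F$ be the set of indices that are bridged with probability less than $1/4$. Make each $j\in F$ \emph{active} with probability $1/2$, independently of each other and of the sample. Say that $j$ \emph{reaches} a symbol $z$ if $j$ is active and $T_j$ shows $z$. This is an increasing event in the bits that indicate activity and sampling.

We first claim that for every symbol $z$,
\begin{equation}
\label{eq:free}
\Pr[\text{no index of $F$ reaches $z$}]\ge1/8 .
\end{equation}
For $J\subseteq F$, let $u(J)$ be the probability that no index of $J$ reaches $z$. If $u(F)\ge1/2$ we are done. Otherwise, let $j$ be the smallest index of $F$ with $u(F_{\le j})<1/2$, where $F_{\le j}=\{i\in F:i\le j\}$ and $F_{<j},F_{>j}$ are defined similarly. Then:
\begin{itemize}
\item $u(F_{<j})\ge1/2$, by the choice of $j$.
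\item $u(\{j\})\ge1/2$, because $j$ is inactive with probability $1/2$.
\item $u(F_{>j})\ge1/2$. If not, each of $F_{\le j}$ and $F_{>j}$ would reach $z$ with probability more than $1/2$. By Harris's inequality, both would do so with probability more than $1/4$. In that event $j$ is bridged, contradicting $j\in F$.
\end{itemize}
Harris's inequality for these three decreasing events gives~\eqref{eq:free}.

Now fix $j\in F$. Let $A_j$ be the event that no index of $F\setminus\{j\}$ reaches any symbol of $T_j$. As $T_j$ has at most $t+1$ symbols, \eqref{eq:free} and Harris's inequality give $\Pr[A_j]\ge8^{-(t+1)}$. Let $B_j$ be the event that $j$ is active and all symbols of $T_j$ before the last are sampled, so that $\Pr[B_j]\ge p^t/2$.

The events $A_j$ and $B_j$ are independent. Indeed, a sequence $T_i$ shows some symbol of $T_j$ exactly when it shows its earliest symbol belonging to $T_j$, and this depends only on the sampling of symbols outside $T_j$. So $A_j$ is determined by those symbols and the activity of the other indices, whereas $B_j$ is determined by the symbols of $T_j$ and the activity of $j$.

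When $A_j$ and $B_j$ both occur, $j$ is the only index of $F$ that reaches the common last symbol. The events $A_j\cap B_j$ for $j\in F$ are therefore disjoint, and
\[
1\ \ge\ \sum_{j\in F}\Pr[A_j]\Pr[B_j]\ \ge\ |F|\cdot 8^{-(t+1)}\cdot p^t/2 .
\]
This gives $|F|\le16(8/p)^t$.
\end{proof}

\end{document}
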